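# Test modules of multigraded algebras and a sharp Boutot theorem for F-rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ajit and Simper computed the test modules of the Rees algebra and the extended Rees algebra of an ideal, and compared the F-rationality of these two rings. We extend their formula to all algebras $R[\mathfrak a_1t^{w_1},\dots,\mathfrak a_st^{w_s}]$, with fractional ideals $\mathfrak a_i$ and weights $w_i\in\mathbb Z^r$, and to all homogeneous ideals in them. We then extend their comparison to arbitrary multigraded domains. In particular, F-rationality passes to the subring defined by any cone that meets the relative interior of the weight cone, and this condition on the cone is sharp. Thus Boutot's theorem, which fails for F-rational singularities in general, holds for torus actions whose general orbit is closed.

## 1. Introduction

### 1.1. Known results

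Let $R$ be an F-finite reduced local ring of dimension at least 2, and let $\mathfrak a$ be an ideal of positive height. Put $S=R[\mathfrak at]$ and $T=R[\mathfrak at,t^{-1}]$. Ajit and Simper [AS, Theorem A] proved that for $\lambda\ge0$,

$$
\tau(\omega_S,(\mathfrak aS)^\lambda)=\bigoplus_{n\ge1}\tau(\omega_R,\mathfrak a^{n+\lambda})t^n,\qquad
\tau(\omega_T,(t^{-1})^\lambda)=\bigoplus_{n\in\mathbb Z}\tau(\omega_R,\mathfrak a^{\max(n+\lambda,0)})t^n. \tag{1}
$$

Earlier cases of the first formula are due to Hara–Yoshida [HY] and Kotal–Kummini [KtK]. Ajit [Aj] proved the analogue in characteristic zero. From (1), Ajit and Simper deduced [AS, Theorem B]:

$$
T\text{ is F-rational}\iff R\text{ and }S\text{ are F-rational}. \tag{2}
$$

For ideals primary to the maximal ideal of an excellent local domain, (2) is due to Hara–Watanabe–Yoshida [HWY] and Koley–Kummini [KlK].

In characteristic zero, the forward implication in (2) follows from Boutot's theorem that direct summands of rational singularities are rational [Bo]. Watanabe [Wa] showed that Boutot's theorem fails for F-rational rings, even for the degree zero part of a graded ring. The proofs of (2) in [KlK] and [AS] instead use results special to Rees algebras, such as Lipman's theorem on their Cohen–Macaulayness.

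### 1.2. New results

Fix a lattice $M\cong\mathbb Z^r$. For a field $K$, write $K[M]=\bigoplus_{m\in M}Kt^m$. We identify $\omega_{K[M]}$ with $\bigoplus_m\omega_Kt^m$ using the logarithmic volume form (see §3).

**Theorem 1.** *Let $R$ be an F-finite domain with fraction field $K$. Let $\mathfrak a_1,\dots,\mathfrak a_s$ be nonzero fractional ideals, let $w_1,\dots,w_s$ generate the group $M$, and put*
$$A=R[\mathfrak a_1t^{w_1},\dots,\mathfrak a_st^{w_s}]\subseteq K[M].$$
*Let $J_1,\dots,J_k$ be disjoint nonempty subsets of $\{1,\dots,s\}$, put $\mathfrak b_j=\sum_{i\in J_j}\mathfrak a_it^{w_i}A$, and let $\lambda_1,\dots,\lambda_k\ge0$ be real. Then*
$$
\tau(\omega_A,\mathfrak b_1^{\lambda_1}\cdots\mathfrak b_k^{\lambda_k})=\bigoplus_{m\in M}\Big(\sum_{c\in\Delta_m}\tau(\omega_R,\mathfrak a_1^{c_1}\cdots\mathfrak a_s^{c_s})\Big)t^m,
$$
*where*
$$
\Delta_m=\Big\{c\in\mathbb R_{>0}^s:\ \sum_i c_iw_i=m,\quad \sum_{i\in J_j}c_i>\lambda_j\ \text{ for all }j\Big\}.
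$$

Every finite list of nonzero homogeneous ideals of $A$ has this form after adding redundant generators. Both formulas in (1) are cases with $r=1$ and $s=2$. The case $M=0$ gives a summation formula of Takagi's type [Ta]. The case where $R$ is a field gives the toric formula for monomial ideals (compare [HY], [Bl]).

The remaining results concern arbitrary graded domains. We use the following terms.

- A *cone* is a rational polyhedral cone in $M_{\mathbb R}$, possibly containing lines. Its relative interior is $\sigma^\circ$.
- A *graded domain* is an $M$-graded domain $A$ that is finitely generated over the Noetherian ring $A_0$.
- Its *weights* are the $m$ with $A_m\ne0$. They generate the *weight cone* $C$.
- For a cone $\sigma\subseteq C$, we put $A_\sigma=\bigoplus_{m\in\sigma\cap M}A_m$.
- We call $\sigma$ *interior* if it meets $C^\circ$, or equivalently if $\sigma^\circ\subseteq C^\circ$.

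**Theorem 2.** *Let $A$ be a graded domain with $A_0$ F-finite, and let $\sigma$ be an interior cone. For $1\le j\le k$, let $\mathfrak b_j\subseteq A_\sigma$ be a nonzero ideal generated in a single degree $v_j$, and let $\lambda_j\ge0$. Put $v=\sum\lambda_jv_j$. Then*
$$
\tau\Big(\omega_{A_\sigma},\prod_j\mathfrak b_j^{\lambda_j}\Big)=\bigoplus_{m\in(v+\sigma^\circ)\cap M}\tau\Big(\omega_A,\prod_j(\mathfrak b_jA)^{\lambda_j}\Big)_m .
$$
*In particular, $\tau(\omega_{A_\sigma})=\bigoplus_{m\in\sigma^\circ\cap M}\tau(\omega_A)_m$.*

This is an analogue for test modules of the Danilov–Stanley formula. It does not by itself give descent of F-rationality, since it controls neither the canonical module nor the depth of $A_\sigma$. Our main result overcomes this.

**Theorem 3.** *Let $A$ be a graded domain with weight cone $C$, where $A_0$ is excellent of characteristic $p>0$.*

**(a) Descent.** *If $A$ is F-rational, then so is $A_\sigma$ for every interior cone $\sigma$. In particular, if $C$ is a linear subspace, then $A_0$ is F-rational.*

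**(b) Gluing.** *Let $\sigma_1,\dots,\sigma_h$ be cones with $C^\circ=\sigma_1^\circ\cup\dots\cup\sigma_h^\circ$, for example the interior cones of a fan subdividing $C$. Then $A$ is F-rational if and only if every $A_{\sigma_i}$ is F-rational.*

**(c) Sharpness.** *For every prime $p$ and every pair of cones $\sigma\subseteq C$ with $\sigma\cap C^\circ=\emptyset$, there is an F-rational graded domain $A$ of finite type over $\overline{\mathbb F}_p$, with weight cone $C$, such that $A_\sigma$ is not F-rational.*

Statement (2) is the case $A=T$ of (b), with the three cones $\mathbb R_{\ge0}$, $\{0\}$ and $\mathbb R_{\le0}$. The method also gives a Boutot theorem in every characteristic, including mixed characteristic.

**Theorem 4.** *Let $A$ be a graded domain whose weight cone is a linear subspace, with $A_0$ excellent. If $A$ is pseudo-rational, then $A_0$ is pseudo-rational, and in particular Cohen–Macaulay.*

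**Corollary 5.** *The following hold in characteristic $p>0$.*

1. *Let $(I_n)_{n\ge0}$ be a multiplicative decreasing filtration of an excellent domain $R=I_0$ by nonzero ideals, with $S=\bigoplus I_nt^n$ finitely generated. Then $S[t^{-1}]$ is F-rational if and only if $R$ and $S$ are.*
2. *Let $\mathfrak a_1,\dots,\mathfrak a_r$ be nonzero ideals of an excellent domain $R$. If $R[\mathfrak a_1t_1,\dots,\mathfrak a_rt_r]$ is F-rational, then so is $R[\mathfrak a_1\cdots\mathfrak a_rt]$.*
3. *Let a torus $G$ act on an F-rational variety $X$ over an algebraically closed field, with a good quotient $X/\!/G$. If the general orbit is closed, then $X/\!/G$ is F-rational. In particular, every GIT quotient of a projective F-rational variety by a torus is F-rational, provided that a stable point exists.*

The key to Theorems 3 and 4 is a vanishing theorem for $\mathbb Z$-graded pseudo-rational rings (Theorem 4.2). It is a local version of Teleman's quantization theorem [Te] for $\mathbb G_m$, and its proof needs no resolution of singularities. For related criteria in characteristic zero, see [LS].

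## 2. Preliminaries

All rings are Noetherian. In characteristic $p$ we write $q=p^e$.

We use the following standard facts about excellent domains of characteristic $p$.

- **(F1)** A local domain $(D,\mathfrak n)$ of dimension $d$ is F-rational if and only if it is Cohen–Macaulay and has the following property: if $z\in H^d_{\mathfrak n}(D)$, $0\ne c\in D$ and $cF^e(z)=0$ for all $e\gg0$, then $z=0$. F-rationality passes to localizations. See [HH], [Sm].
- **(F2)** Polynomial rings over F-rational rings are F-rational [Ve].
- **(F3)** F-rational rings are pseudo-rational [Sm, Theorem 3.1].

An excellent local domain $(D,\mathfrak n)$ of dimension $d$, in any characteristic, is *pseudo-rational* [LT] if it is normal and Cohen–Macaulay, and
$$H^d_{\mathfrak n}(D)\to H^d_{\mathfrak n}(R\Gamma(Y,\mathcal O_Y))$$
is injective for every proper birational $Y\to\operatorname{Spec}D$ with $Y$ normal. A ring is pseudo-rational, or F-rational, if all its local rings are.

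For a graded domain $A$, we may replace $M$ by the group generated by the weights. Inverting all nonzero homogeneous elements then gives a Laurent polynomial ring $K[M]$ over a field $K$. Put $M_\sigma=M\cap\operatorname{span}(\sigma)$.

**Lemma 2.1.** *Let $A$ be a graded domain whose weights generate $M$, and let $\sigma\subseteq C$ be a cone.*

*(a) Every element of $C\cap M$ has a positive multiple that is a weight. The ring $A_\sigma$ is finitely generated over $A_0$ and has weight cone $\sigma$.*

*(b) If $\sigma$ is interior, every nonzero homogeneous element of $A$ divides a nonzero homogeneous element of $A_\sigma$.*

*(c) If $\sigma$ is interior, inverting the nonzero homogeneous elements of $A_\sigma$ gives $K[M_\sigma]$.*

*Proof.* (a) Choose nonzero homogeneous generators of $A$, of degrees $w_1,\dots,w_s$. All monomials in them are nonzero, which gives the first assertion and the weight cone of $A_\sigma$. The monoid $\{n\in\mathbb N^s:\sum n_iw_i\in\sigma\}$ is finitely generated by Gordan's lemma, and its monomials span $A_\sigma$ over $A_0$.

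(b) Let $a\neq0$ have degree $u$, and choose $m\in\sigma^\circ\cap M$. For $N\gg0$ we have $Nm-u\in C$. By (a), there is $a'\ne0$ of degree $k(Nm-u)$ for some $k\ge1$. Then $a^ka'\in A_\sigma$.

(c) Consider a homogeneous fraction $a/a'$ with degree in $M_\sigma$. By (b), we may assume $a'\in A_\sigma$. Multiply $a$ and $a'$ by a high power of a nonzero element with degree in $\sigma^\circ$. Then both lie in $A_\sigma$. ∎

## 3. Test modules

### 3.1. Setup

Fix a dualizing complex $\omega^\bullet$ on the F-finite base ring ($R$ or $A_0$), together with an isomorphism $\omega^\bullet\cong F^!\omega^\bullet$. Every domain $D$ essentially of finite type over the base then has a canonical module $\omega_D$, torsion-free of rank one. It carries a nonzero additive map $\operatorname{Tr}$ with $\operatorname{Tr}(a^px)=a\operatorname{Tr}(x)$. These data commute with localization.

Put $\Omega_D=\omega_D\otimes\operatorname{Frac}D$. Any two nonzero $D$-submodules of $\Omega_D$ have nonzero intersection, and $\operatorname{Tr}^e$ is nonzero on each of them.

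We use multi-index notation, so $\mathfrak a^n=\prod\mathfrak a_i^{n_i}$, and ceilings are taken coordinatewise. Given nonzero ideals $\mathfrak a_i\subseteq D$ and $c\in\mathbb R^s_{\ge0}$, call a $D$-submodule $\mathcal N\subseteq\Omega_D$ *stable* if
$$\operatorname{Tr}^e(\mathfrak a^{\lceil(q-1)c\rceil}\mathcal N)\subseteq\mathcal N\quad\text{for all }e\ge1.$$
The test module $\tau(\omega_D,\mathfrak a^c)$ is the smallest nonzero stable submodule of $\omega_D$. Its existence is the standard consequence of the existence of test elements; see [BST], [ST]. It lies in every nonzero stable $\mathcal N\subseteq\Omega_D$, because $\mathcal N\cap\omega_D$ is nonzero and stable.

The next lemma gives a formula for $\tau$ and extends the definition to fractional ideals.

**Lemma 3.1.** *For nonzero fractional ideals $\mathfrak a_1,\dots,\mathfrak a_s$ and $c\in\mathbb R_{\ge0}^s$, put*
$$\Sigma(\eta,e_0)=\sum_{e\ge e_0}\operatorname{Tr}^e(\mathfrak a^{\lceil qc\rceil}\eta)\qquad(0\ne\eta\in\Omega_D,\ e_0\ge1).$$

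*(a) If the $\mathfrak a_i$ are ideals, then $\Sigma(\eta,e_0)=\tau(\omega_D,\mathfrak a^c)$ for all $e_0$ and all nonzero $\eta\in\tau(\omega_D,\mathfrak a^c)$.*

*(b) In general, there is a nonzero submodule $U\subseteq\Omega_D$ such that $\Sigma(\eta,e_0)$ is the same for all $e_0$ and all nonzero $\eta\in U$. We define $\tau(\omega_D,\mathfrak a^c)$ to be this module.*

*(c) For $e\ge0$ and $n\in\mathbb N^s$, we have $\operatorname{Tr}^e\big(\mathfrak a^n\tau(\omega_D,\mathfrak a^c)\big)\subseteq\tau(\omega_D,\mathfrak a^{(c+n)/q})$.*

*Proof.* With $q'=p^{e'}$, we have
$$
\operatorname{Tr}^e\big(\mathfrak a^n\operatorname{Tr}^{e'}(\mathfrak a^{\lceil q'c\rceil}\eta)\big)\subseteq\operatorname{Tr}^{e+e'}\big(\mathfrak a^{\lceil q'(c+n)\rceil}\eta\big). \tag{3}
$$

(a) The module $\Sigma(\eta,e_0)$ is nonzero and lies in $\tau(\omega_D,\mathfrak a^c)$. It is stable by (3) with $n=\lceil(q-1)c\rceil$. Minimality gives equality.

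(b) Choose $0\ne g\in D$ with $g\mathfrak a_i\subseteq D$ for all $i$, and an integer $N\ge|c|:=\sum c_i$. Put
$$\tau'=\tau\Big(\omega_D,(g)^{N-|c|}\prod(g\mathfrak a_i)^{c_i}\Big),\qquad \mathfrak d_q=g^{\lceil q(N-|c|)\rceil}\prod(g\mathfrak a_i)^{\lceil qc_i\rceil}.$$
Then $\mathfrak d_q\subseteq g^{Nq}\mathfrak a^{\lceil qc\rceil}\subseteq g^{-s}\mathfrak d_q$. By (a), it follows that $\Sigma(\eta,e_0)=g^{-N}\tau'$ for all nonzero $\eta\in U:=g^s\tau'$. The common value does not depend on $U$, since any two choices of $U$ intersect nontrivially.

(c) Apply (3) to an $\eta$ that computes both test modules. ∎

Let $K$ be a field essentially of finite type over the base. Trivialize $\omega_{K[M]/K}$ by $d\log t_1\wedge\dots\wedge d\log t_r$. Then $\omega_{K[M]}=\bigoplus_m\omega_Kt^m$, and the usual formula for the Cartier operator on a torus reads
$$
\operatorname{Tr}^e(\xi t^m)=\begin{cases}\operatorname{Tr}^e(\xi)\,t^{m/q}&\text{if }m\in qM,\\0&\text{otherwise.}\end{cases} \tag{4}
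$$
If $K[M]$ is the homogeneous localization of $A$, then $\omega_A\subseteq\omega_{K[M]}$, compatibly with traces.

**Lemma 3.2.** *In this situation, let $\mathfrak b_j$ be nonzero homogeneous ideals of $A$. Then $\tau(\omega_A,\mathfrak b^\lambda)$ contains a nonzero homogeneous element.*

*Proof.* Take a nonzero element $\eta$ of the test module, with a nonzero homogeneous component $\eta_0$. Choose $q$ so large that the degrees occurring in $\eta$ are distinct modulo $qM$. Some homogeneous $b\in\mathfrak b^{\lceil q\lambda\rceil}$ has $\operatorname{Tr}^e(b\eta_0)\ne0$. By (4), $\operatorname{Tr}^e$ kills the other components of $b\eta$. So $\operatorname{Tr}^e(b\eta)=\operatorname{Tr}^e(b\eta_0)$ is the required element. ∎

### 3.2. Proof of Theorem 1

Write $\tau$ for the left side of the formula and $\mathcal N$ for the right side. Put $Wc=\sum c_iw_i$ and $|c|_j=\sum_{i\in J_j}c_i$.

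*The inclusion $\tau\subseteq\mathcal N$.* We have $\mathcal N\neq0$, since an integer vector $c$ with large entries lies in $\Delta_{Wc}$.

Let $e\ge0$, and let $n\in\mathbb N^s$ satisfy $|n|_j\ge(q-1)\lambda_j$ for all $j$. If $c\in\Delta_m$ and $m'=(m+Wn)/q$ lies in $M$, then $(c+n)/q\in\Delta_{m'}$. Hence (4) and Lemma 3.1(c) give
$$\operatorname{Tr}^e(\mathfrak a^nt^{Wn}\mathcal N)\subseteq\mathcal N.$$
For $e=0$, this says that $\mathcal N$ is an $A$-module. For $e\ge1$, it says that $\mathcal N$ is stable, because $\mathfrak b^{\lceil(q-1)\lambda\rceil}$ is the sum of these modules $\mathfrak a^nt^{Wn}$. Thus $\tau\subseteq\mathcal N$.

*The inclusion $\mathcal N\subseteq\tau$.* By Lemma 3.2, choose $0\ne\xi t^w\in\tau$. Fix $m\in M$ and $c\in\Delta_m$. Let $\rho:M\to\mathbb Z^s$ be a linear section of $W$, and set
$$n(q)=\lceil qc\rceil+\rho\big(qm-w-W\lceil qc\rceil\big).$$
Then $Wn(q)=qm-w$. Since $Wc=m$, the entries of $n(q)-\lceil qc\rceil$ are bounded in absolute value by an integer $L$ independent of $q$.

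The inequalities defining $\Delta_m$ are strict. So there is $e_0$ such that, for $e\ge e_0$, we have $n(q)\in\mathbb N^s$ and $|n(q)|_j\ge q\lambda_j$ for all $j$. For these $e$ we have $\mathfrak a^{n(q)}t^{qm-w}\subseteq\mathfrak b^{\lceil q\lambda\rceil}$, and therefore
$$\operatorname{Tr}^e(\mathfrak a^{n(q)}\xi)\,t^m\subseteq\tau. \tag{5}$$

For each $i$, choose $0\ne g_i\in R$ with $g_i\in\mathfrak a_i^l$ and $g_i\mathfrak a_i^l\subseteq R$ for $0\le l\le L$. Then $g=\prod g_i$ satisfies $g\,\mathfrak a^{\lceil qc\rceil}\subseteq\mathfrak a^{n(q)}$ for all $e\ge e_0$. Replacing $g$ by a nonzero multiple, we may assume that $g\xi$ lies in the module $U$ of Lemma 3.1(b). Summing (5) over $e\ge e_0$ now gives $\tau(\omega_R,\mathfrak a^c)t^m\subseteq\tau$. ∎

**Recovering (1).** Theorem 1 with $M=0$ and $s=1$ gives $\tau(\omega_R,\mathfrak a^\mu)=\sum_{c>\mu}\tau(\omega_R,\mathfrak a^c)$ for an ideal $\mathfrak a$ and $\mu\ge0$.

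- For $S$, use the generators $\mathfrak at$ and $\mathfrak at^0$. The conditions defining $\Delta_n$ are $c_1=n>0$ and $c_2>\lambda$.
- For $T$, use $\mathfrak at$ and $Rt^{-1}$. The conditions are $c_1>0$, $c_2>\lambda$ and $c_1-c_2=n$, that is, $c_1>\max(n+\lambda,0)$.

This gives (1) for domains of any dimension. The reduced case follows because the test module is the direct sum of the test modules of the irreducible components.

More generally, suppose that $R$ is F-finite and that the algebra $S$ of Corollary 5(1) is generated in degrees at most $s$. Then Theorem 1 gives
$$\tau\big(\omega_{S[t^{-1}]},(t^{-1})^\lambda\big)_n=\sum_{\substack{c_1,\dots,c_s>0\\ c_1+2c_2+\dots+sc_s>n+\lambda}}\tau(\omega_R,I_1^{c_1}\cdots I_s^{c_s})\,t^n .$$

### 3.3. Proof of Theorem 2

We may assume that the weights generate $M$. Put $B=A_\sigma$, and denote the two test modules by $\tau_B$ and $\tau_A$. By Lemma 2.1(c),
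$$\tau_B\subseteq\bigoplus_{m\in M_\sigma}\omega_Kt^m\subseteq\bigoplus_{m\in M}\omega_Kt^m\supseteq\tau_A.$$
The traces agree by (4), because $M_\sigma\cap qM=qM_\sigma$. The asserted equality takes place in the larger direct sum.

Choose nonzero homogeneous $\eta_B\in\tau_B$ and $\eta_A\in\tau_A$. Some nonzero homogeneous $a\in A$ satisfies $a\eta_B\in A\eta_A$. By Lemma 2.1(b), we may take $a\in B$. Multiplying by a high power of a nonzero element with degree in $\sigma^\circ$, we obtain a nonzero homogeneous $\eta\in\tau_A\cap\tau_B$ of degree $w\in\sigma^\circ$.

Put $V_j=(\mathfrak b_j)_{v_j}$. For $m\in M_\sigma$, put
$$u_q=qm-w-\sum_j\lceil q\lambda_j\rceil v_j=q(m-v)-w-\epsilon_q,$$
where $\epsilon_q$ lies in $\sigma$ and is bounded independently of $q$. By Lemma 3.1(a) and (4), both test modules are graded, and for every $e_0\ge1$,
$$
(\tau_A)_m=\sum_{e\ge e_0}\operatorname{Tr}^e\big(V^{\lceil q\lambda\rceil}A_{u_q}\eta\big),\qquad
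(\tau_B)_m=\sum_{e\ge e_0}\operatorname{Tr}^e\big(V^{\lceil q\lambda\rceil}B_{u_q}\eta\big).
$$

If $m-v\in\sigma^\circ$, then $u_q\in\sigma$ for all large $q$, so the two sums agree. Conversely, if $(\tau_B)_m\ne0$, then some $u_q$ lies in $\sigma$. Hence $q(m-v)=u_q+w+\epsilon_q\in\sigma^\circ$. ∎

## 4. A vanishing theorem

In this section the characteristic is arbitrary. The following splitting property is known; the idea goes back to Kovács [Ko], and see also [MMRS]. We include a proof.

**Lemma 4.1.** *Let $A$ be an excellent pseudo-rational domain, and let $Y\to\operatorname{Spec}A$ be proper and birational with $Y$ normal. Put $P=R\Gamma(Y,\mathcal O_Y)$. Then $H^i_I(A)\to H^i_I(P)$ is injective for every ideal $I$ and every $i$.*

*Proof.* Injectivity can be checked locally, so let $(A,\mathfrak n)$ be local of dimension $d$. By normality, $H^0(P)=A$.

Let $j\ge1$. If $\mathfrak q\in\operatorname{Supp}H^j(P)$, then the fibre of $Y$ over $\mathfrak q$ has dimension at least $j$. By birationality, $\operatorname{ht}\mathfrak q\ge j+1$. Thus $\dim H^j(P)\le d-j-1$ whenever $H^j(P)\neq0$.

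It follows that the cone $Q$ of $A\to P$ has $H^i_{\mathfrak n}(Q)=0$ for $i\ge d$. So $H^i_{\mathfrak n}(P)=0$ for $i>d$, and $H^d_{\mathfrak n}(A)\to H^d_{\mathfrak n}(P)$ is surjective. By pseudo-rationality, this map is an isomorphism.

Put $\hat P=P\otimes_A\hat A$. Let $\mathbb D$ denote duality with respect to the normalized dualizing complex of $\hat A$. By local duality, $\mathbb D\hat P$ has no cohomology below degree $-d$, and $\mathbb D\hat P\to\mathbb D\hat A$ is an isomorphism on $H^{-d}$. Since $A$ is Cohen–Macaulay, $\mathbb D\hat A$ is concentrated in degree $-d$. Hence the composite
$$H^{-d}(\mathbb D\hat P)[d]\to\mathbb D\hat P\to\mathbb D\hat A$$
is an isomorphism. By biduality, $\hat A\to\hat P$ has a left inverse in the derived category. Apply $H^i_I$ and use the faithful flatness of $\hat A$. ∎

**Theorem 4.2.** *Let $A$ be a pseudo-rational $\mathbb Z$-graded domain, with $A_0$ excellent and $A_{>0}\ne0$. Let $I_+$ be the ideal generated by $A_{>0}$. Then*
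$$H^i_{I_+}(A)_n=0\qquad\text{for all }i\text{ and all }n\ge0.$$

*Proof.* The algebra $A_{\ge0}$ is finitely generated over $A_0$. So there is $N\ge1$ with $A_{kN}=(A_N)^k$ for all $k\ge0$, where $(A_N)^0=A_0$. Let $f_1,\dots,f_s$ be nonzero generators of the $A_0$-module $A_N$. The ideal $I=(f_1,\dots,f_s)A$ has the same radical as $I_+$.

Let $Y$ be the normalized blowup of $I$. It is proper over $A$ by excellence. For $\emptyset\ne J\subseteq\{1,\dots,s\}$, put $f_J=\prod_{j\in J}f_j$, and let $D_J$ be the normalization of
$$E_J=A[f_i/f_j:\ 1\le i\le s,\ j\in J].$$
Since $A_{f_J}$ is normal, $D_J$ is the integral closure of $E_J$ in $A_{f_J}$. It is therefore a graded subring of $A_{f_J}$. The standard affine cover of $Y$ represents $R\Gamma(Y,\mathcal O_Y)$ by a bounded complex $P$ of graded $A$-modules, whose terms are direct sums of the $D_J$.

For $j\in J$ we have $ID_J=f_jD_J$ and $(D_J)_{f_j}=A_{f_J}$. So $H^i_I(D_J)=0$ for $i\ne1$, and
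$$H^1_I(D_J)=A_{f_J}/D_J.$$

We claim that this quotient vanishes in every degree $n\ge0$. Let $h=g/f_J^k$ be homogeneous of degree $n$. Then $g\in A_{n+k|J|N}$, so
$$h^N\in(A_N)^n\cdot\frac{(A_N)^{k|J|N}}{f_J^{kN}}\subseteq E_J.$$
Thus $h$ is integral over $E_J$, and $h\in D_J$. This proves the claim.

The hypercohomology spectral sequence now gives $H^i_I(P)_n=0$ for all $i$ and all $n\ge0$. The map $H^i_I(A)\to H^i_I(P)$ preserves degrees, and it is injective by Lemma 4.1. ∎

## 5. Rings graded by the integers

Throughout this section, $A$ is a $\mathbb Z$-graded domain with $A_{>0}\neq0$ and $A_{<0}\neq0$, and $R=A_0$ is excellent. Put $B^+=A_{\ge0}$ and $B^-=A_{\le0}$.

Choose nonzero homogeneous $R$-algebra generators $f_i$ of $B^+$ of positive degree, and $g_j$ of $B^-$ of negative degree. Let
$$\check C_+=\Big[A\to\bigoplus_i A_{f_i}\to\cdots\Big],\qquad \check C_-=\Big[A\to\bigoplus_j A_{g_j}\to\cdots\Big]$$
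be the extended Čech complexes. Let $L_\pm\subseteq\check C_\pm$ be the subcomplexes obtained by replacing the first term $A$ by $0$. From now on, "degree" refers to the grading of $A$. Consider the condition

**(V)** $\check C_+$ is acyclic in degrees $\ge0$, and $\check C_-$ is acyclic in degrees $\le0$.

Let $\check C(B^+)$ be the extended Čech complex of $B^+$ on the $f_i$. Since $B^+_{f_i}=A_{f_i}$, we have
$$
\check C(B^+)_{\ge0}=(\check C_+)_{\ge0},\qquad \check C(B^+)_{<0}=(L_+)_{<0}, \tag{6}
$$
and symmetrically for $B^-$. By Theorem 4.2, applied to the grading and to its negative, *condition (V) holds if $A$ is pseudo-rational, and also if both $B^+$ and $B^-$ are pseudo-rational.*

The next lemma generalizes the comparison of local cohomology for Rees algebras in [KlK] and [AS].

**Lemma 5.1.** *Suppose that $(R,\mathfrak m)$ is local of dimension $d$, and that $A$ has no homogeneous unit of nonzero degree. Then $\mathfrak M=A_{<0}\oplus\mathfrak m\oplus A_{>0}$ and $\mathfrak N^\pm=\mathfrak M\cap B^\pm$ are maximal ideals of height $d+1$. There are maps*
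$$\delta:H^{i-1}_{\mathfrak m}(P)\to H^i_{\mathfrak M}(P),$$
*natural in the bounded complex of $A$-modules $P$. If (V) holds, then for all $i$ there are $R$-linear isomorphisms*
$$
H^i_{\mathfrak M}(A)_{<0}\cong H^i_{\mathfrak N^+}(B^+),\qquad
H^i_{\mathfrak M}(A)_0\cong H^{i-1}_{\mathfrak m}(R),\qquad
H^i_{\mathfrak M}(A)_{>0}\cong H^i_{\mathfrak N^-}(B^-).
$$
*The middle one is induced by $\delta$. In characteristic $p$, all three commute with Frobenius.*

*Proof.* The hypothesis on units gives $A_nA_{-n}\subseteq\mathfrak m$ for $n\ne0$. So $\mathfrak M$ and $\mathfrak N^\pm$ are maximal ideals with residue field $R/\mathfrak m$. Also,
$$f^bg^a\in\mathfrak m\qquad\text{for } f\in A_a,\ g\in A_{-b},\ a,b>0. \tag{7}$$
It follows from (7) that $A$ and $B^\pm$ have transcendence degree one over $R$. The dimension formula gives the heights.

Put $Z=(\check C_+\otimes_A\check C_-)/(L_+\otimes_AL_-)$. Its terms are those of $A\oplus L_+\oplus L_-$, and there are exact sequences of complexes
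$$0\to L_+\to Z\to\check C_-\to0,\qquad 0\to L_-\to Z\to\check C_+\to0. \tag{8}$$
By (7), some element of $\mathfrak m$ is invertible in each localization of $A$ occurring in $L_+\otimes L_-$. Since $\mathfrak M$ is generated by $\mathfrak m$, the $f_i$ and the $g_j$, we get
$$H^i_{\mathfrak M}(P)=H^i_{\mathfrak m}(\check C_+\otimes\check C_-\otimes P)=H^i_{\mathfrak m}(Z\otimes P).$$
The first differential of $\check C_+$ is a map of complexes $A[-1]\to L_+$. We define $\delta$ by the composite $A[-1]\to L_+\to Z$.

Now assume (V). By (8), $L_+\to Z$ is a quasi-isomorphism in degrees $\le0$. In degree $0$, the map $R[-1]\to(L_+)_0$ is a quasi-isomorphism too, because $(\check C_+)_0$ is acyclic. This gives the middle isomorphism.

By (6) and (V), $\check C(B^+)$ is acyclic in degrees $\ge0$ and equals $L_+$ in degrees $<0$. Hence
$$H^i_{\mathfrak N^+}(B^+)=H^i_{\mathfrak m}(\check C(B^+))=H^i_{\mathfrak m}(L_+)_{<0}\cong H^i_{\mathfrak m}(Z)_{<0}.$$
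This is the first isomorphism, and the third is symmetric.

Finally, compute $H_{\mathfrak m}$ by a Čech complex as well. All terms are then direct sums of localizations of our rings. All maps used are signed sums of ring inclusions, localization maps and projections to summands. They commute with the termwise $p$-th power map, which preserves the sign of the degree. ∎

**Proposition 5.2.** *If $A$ is pseudo-rational, then so is $R$. In characteristic $p$, if $A$ is F-rational, then so is $R$.*

*Proof.* In both cases $A$ is pseudo-rational, by (F3). Localizing, we may assume that $(R,\mathfrak m)$ is local of dimension $d$. The ring $R=A\cap\operatorname{Frac}R$ is normal.

We first construct a number $\epsilon\in\{0,1\}$, finitely many primes $Q$ of $A$ of height $d+\epsilon$, and $R$-linear maps
$$\theta:H^i_{\mathfrak m}(P)\to\bigoplus_QH^{i+\epsilon}_Q(P_Q),$$
natural in the bounded complex of $A$-modules $P$. The restriction of $\theta$ to $H^i_{\mathfrak m}(R)=H^i_{\mathfrak m}(A)_0$ will be injective, and will commute with Frobenius in characteristic $p$.

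If $A$ has no homogeneous unit of nonzero degree, take $\epsilon=1$, $Q=\mathfrak M$ and $\theta=\delta$, and apply Lemma 5.1.

Otherwise, let $f$ be a homogeneous unit of degree $n>0$. Then $R'=\bigoplus_kA_{kn}=R[f,f^{-1}]$ is a Laurent polynomial ring. The extension $R'\subseteq A$ is finite and splits as a map of $R'$-modules. Let $Q$ range over the primes of $A$ above $\mathfrak m'=\mathfrak mR'$. They have height $d$ by going-down, as $R'$ is normal. Take $\epsilon=0$, and let $\theta$ be the localization map
$$H^i_{\mathfrak m}(P)\to H^i_{\mathfrak m}(P\otimes_{R'}R'_{\mathfrak m'})=\bigoplus_QH^i_Q(P_Q).$$
It is injective on $H^i_{\mathfrak m}(R)$, because $R\to R'_{\mathfrak m'}$ is faithfully flat and $R'\to A$ splits. This completes the construction.

Each $A_Q$ is Cohen–Macaulay of dimension $d+\epsilon$. So $H^i_{\mathfrak m}(R)=0$ for $i<d$, and $R$ is Cohen–Macaulay.

Suppose that $A$ is F-rational. Let $z\in H^d_{\mathfrak m}(R)$ and $0\ne c\in R$ satisfy $cF^e(z)=0$ for $e\gg0$. Then $cF^e(\theta z)=0$ for $e\gg0$. By (F1), $\theta z=0$, so $z=0$. Thus $R$ is F-rational.

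For pseudo-rationality, let $W\to\operatorname{Spec}R$ be proper and birational with $W$ normal. It is an isomorphism over $R_c$ for some $c\neq0$. Let $Y$ be the normalization of the closure of $\operatorname{Spec}A_c$ in $W\times_R\operatorname{Spec}A$. Then $Y\to\operatorname{Spec}A$ is proper and birational, and $R\to P:=R\Gamma(Y,\mathcal O_Y)$ factors through $R\Gamma(W,\mathcal O_W)$.

If $z\in H^d_{\mathfrak m}(R)$ maps to zero in $H^d_{\mathfrak m}(R\Gamma(W,\mathcal O_W))$, then it maps to zero in $H^d_{\mathfrak m}(P)$. By naturality, $\theta z$ maps to zero in $\bigoplus_QH^{d+\epsilon}_Q(P_Q)$. Since each $A_Q$ is pseudo-rational, $\theta z=0$, and so $z=0$. ∎

**Proposition 5.3.** *In characteristic $p$, if $B^+$, $R$ and $B^-$ are F-rational, then so is $A$.*

*Proof.* Let $Q$ be a prime of $A$. The rings $A_{f_i}=B^+_{f_i}$ and $A_{g_j}=B^-_{g_j}$ are F-rational. So we may assume that $Q$ contains every homogeneous element of nonzero degree. After localizing $R$ at $Q\cap R$, we are in the situation of Lemma 5.1 with $Q=\mathfrak M$, and (V) holds. That lemma gives $H^i_{\mathfrak M}(A)=0$ for $i\ne d+1$. So $A_{\mathfrak M}$ is Cohen–Macaulay.

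Suppose that $0\ne z\in H^{d+1}_{\mathfrak M}(A)$ and $0\ne c\in A$ satisfy $cF^e(z)=0$ for all $e\gg0$. Passing to the components of highest degree, we may assume that $c$ and $z$ are homogeneous. By (7), we may replace $c$ by a nonzero multiple lying in $R$.

Lemma 5.1 now identifies $z$ with a nonzero element of the top local cohomology of $B^+$, $R$ or $B^-$ that satisfies the same equations. This contradicts (F1) for that ring. Hence $A_{\mathfrak M}$ is F-rational. ∎

## 6. Proofs of Theorems 3 and 4

### 6.1. Descent

First let $C$ be a linear subspace. We prove that $A_0$ inherits pseudo-rationality and F-rationality from $A$, by induction on $\dim C$. If $C=0$, then $A=A_0$.

Otherwise, choose an integral linear form $\ell$ that is nonzero on $C$, and grade $A$ by $\ell$. Both signs occur, and the degree zero part is $A_{C\cap\ker\ell}$. This ring is excellent by Lemma 2.1(a), and it inherits the property by Proposition 5.2. Its weight cone is a linear subspace of smaller dimension, so induction applies. This proves Theorem 4 and the last assertion of Theorem 3(a).

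Now let $A$ be F-rational with arbitrary weight cone $C$, and let $\sigma$ be interior. We realize $A_\sigma$ as a ring of invariants, as in the algebraic cuts of [EG]. Write
$$\sigma=\{\ell_1\ge0,\dots,\ell_k\ge0,\ \ell_{k+1}=\dots=\ell_n=0\},$$
where the $\ell_i$ are integral linear forms and $\ell_1,\dots,\ell_k$ are positive on $\sigma^\circ$.

The ring $A'=A[x_1,\dots,x_k]$ is F-rational by (F2). Grade it by $\mathbb Z^n$, giving $A_m$ degree $(\ell_1(m),\dots,\ell_n(m))$ and $x_i$ degree $-\mathbf e_i$. Then
$$A'_0=\bigoplus_{m\in\sigma\cap M}A_m\,x_1^{\ell_1(m)}\cdots x_k^{\ell_k(m)}\cong A_\sigma.$$

The weight cone of $A'$ is a linear image of $C\times\mathbb R^k_{\ge0}$. For $m\in\sigma^\circ$, the point $(m,\ell_1(m),\dots,\ell_k(m))$ lies in the relative interior of this product and maps to $0$. So the weight cone of $A'$ contains $0$ in its relative interior, and is therefore a linear subspace. By the first case, $A_\sigma$ is F-rational. This proves Theorem 3(a). ∎

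### 6.2. Gluing

One implication of Theorem 3(b) follows from (a). For the other, let $\ell_1,\dots,\ell_n$ be integral linear forms. A *cell* of $C$ is a nonempty subset of $C^\circ$ defined by prescribing the sign ($+$, $0$ or $-$) of each $\ell_j$. The closure $\bar\gamma$ of a cell $\gamma$ is a cone.

**Claim.** *If $A_{\bar\gamma}$ is F-rational for every cell $\gamma$, then $A$ is F-rational.*

We use induction on $n$, the case $n=0$ being trivial. If $\ell_n$ has constant sign on $C^\circ$, we may omit it.

Otherwise $\ell_n$ takes both positive and negative values on $C^\circ$. Consider the three cones
$$C\cap\{\ell_n\ge0\},\qquad C\cap\{\ell_n=0\},\qquad C\cap\{\ell_n\le0\}.$$
Their relative interiors are the parts of $C^\circ$ where $\ell_n$ is positive, zero and negative. So their cells for $\ell_1,\dots,\ell_{n-1}$ are cells of $C$. By induction, the three corresponding subrings are F-rational. Proposition 5.3, applied to the grading by $\ell_n$, proves the claim.

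Now suppose that all $A_{\sigma_i}$ are F-rational. Choose the $\ell_j$ to include defining equations and facet inequalities of every $\sigma_i$. Each cell $\gamma$ meets some $\sigma_i^\circ$, and is then contained in it. Thus $\bar\gamma$ is an interior cone of $\sigma_i$. By Theorem 3(a) for $A_{\sigma_i}$, the ring $A_{\bar\gamma}$ is F-rational. The claim completes the proof. ∎

### 6.3. Sharpness

We need an F-rational $\mathbb N$-graded domain $S$ whose degree zero part is not F-rational. Such examples are due to Watanabe [Wa]. We verify one in each characteristic.

Let $\Bbbk=\overline{\mathbb F}_p$ and $d=p+1$, and put
$$R=\Bbbk[x_0,\dots,x_d]/(x_0^{p+1}+\dots+x_d^{p+1}),\qquad\mathfrak m=(x_0,\dots,x_d).$$
This is a Cohen–Macaulay domain with an isolated singularity and $a$-invariant $-1$. It is not F-rational, since $x_0^p\notin(x_1,\dots,x_d)$ while $(x_0^p)^p\in(x_1^p,\dots,x_d^p)$.

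As the singularity is isolated, the tight closure of zero in $H^d_{\mathfrak m}(R)$ has finite length, by the existence of test elements [HH]. Choose $N$ so that it contains no nonzero homogeneous element of degree $\le-N$. Put $S=R[\mathfrak m^Nt^N]$.

The ring $R[\mathfrak mt]$ is the Segre product of $R$ and $\Bbbk[u,v]$. By the Künneth formula [GW, Theorem 4.1.5], it is Cohen–Macaulay, and its top local cohomology at the vertex is
$$\bigoplus_{j<n<0}H^d_{\mathfrak m}(R)_j\otimes u^{j-n}v^n.$$
Its Veronese subring $S$ is therefore Cohen–Macaulay, with top local cohomology given by the terms with $N\mid n$. In these terms $j<-N$.

Suppose that $cF^e(z)=0$ for $e\gg0$, where $c\in S$ and the class $z$ are nonzero. Taking leading components, we may assume $c=c'\otimes u^av^b$ and $z=z'\otimes u^{j-n}v^n$. For large $q$, both exponents of $u^{a+q(j-n)}v^{b+qn}$ are negative. Hence $c'F^e(z')=0$ for $e\gg0$, contrary to the choice of $N$. So $S$ is F-rational at the vertex. It is regular elsewhere, because $\operatorname{Spec}R\setminus\{\mathfrak m\}$ and the blowup of $\mathfrak m$ are regular. Thus $S$ is F-rational. Grade it by $\deg t^N=1$, so that $S_0=R$.

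Now let $\sigma\subseteq C$ miss $C^\circ$. Then $\sigma$ lies in a proper face of $C$. So there is an integral linear form $\ell$ that is nonnegative on $C$, zero on $\sigma$, and not identically zero on $C$.

The Laurent polynomial ring $S[M]$ is F-rational. It is graded by $\mathbb Z\oplus M$, with weight cone $\mathbb R_{\ge0}\times M_{\mathbb R}$, and the cone $\{(\ell(m),m):m\in C\}$ is interior. Write $\chi^m$ for the monomials of $S[M]$. By Theorem 3(a), the ring
$$A=\bigoplus_{m\in C\cap M}S_{\ell(m)}\chi^m$$
is F-rational. Its weight cone is $C$, and $A_\sigma=R[\sigma\cap M]$.

If $A_\sigma$ were F-rational, then its localization $R[M_\sigma]$ would be too. By Theorem 3(a), so would $R$, a contradiction. This proves Theorem 3(c). ∎

### 6.4. Proof of Corollary 5

(1) Apply Theorem 3(b) to $S[t^{-1}]$ and the cones $\mathbb R_{\ge0}$, $\{0\}$ and $\mathbb R_{\le0}$. The three subrings are $S$, $R$ and $R[t^{-1}]$. The last is F-rational whenever $R$ is, by (F2).

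(2) The ray through $(1,\dots,1)$ is an interior cone of $\mathbb R^r_{\ge0}$. Apply Theorem 3(a).

(3) The assertion is local on $X/\!/G$, so let $X=\operatorname{Spec}A$, graded by the character lattice of $G$. Choose nonzero homogeneous generators of $A$, and a closed orbit on which none of them vanishes. Each generator becomes a unit in the coordinate ring of this orbit, which is a graded quotient of $A$. So the negative of its degree is also a weight of $A$. The weight cone is therefore a linear subspace, and $A^G=A_0$ is F-rational by Theorem 3(a). For the last assertion, apply this to the semistable locus, in which the stable orbits are closed. ∎
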